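\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,enumerate}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{theoremintro}{Theorem}
\renewcommand{\thetheoremintro}{\Roman{theoremintro}}
\newcommand{\C}{\mathbb C}
\newcommand{\h}{\mathfrak h}
\newcommand{\cA}{\mathcal A}
\newcommand{\sS}{\mathscr S}
\newcommand{\sP}{\mathscr P}
\newcommand{\bJ}{\mathbf J}
\newcommand{\bL}{\mathbf L}
\newcommand{\bU}{\mathbf U}
\newcommand{\bi}{\mathbf i}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\sgn}{sgn}

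\begin{document}
\title[Centres of categorified cell modules]{Centres of categorified cell modules and Springer theory for finite Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In type $A$, the centre of a categorified Kazhdan--Lusztig cell module is the cohomology of a Springer fibre. We determine this centre, as a graded module over the skew group algebra, for every cell of every finite Coxeter group $W$, and more generally for every graded simple transitive $2$-representation of Soergel bimodules. It has the main features of the cohomology of a Springer fibre, also where no such variety exists. The group $W$ acts by algebra automorphisms, the top degree is the cell module, the graded character is given by a Lusztig--Shoji algorithm, and an induction theorem holds. The main tool is a description of the trace of any $2$-representation generated by a cell ideal.
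\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Mazorchuk and Stroppel \cite{MS} attached to each one-sided Kazhdan--Lusztig cell of a Weyl group $W$ a subquotient of category $\mathcal O$ on which translation functors categorify the cell module. These categories became the model for the \emph{cell $2$-representations} of \cite{MM}. Using Soergel bimodules, they can be defined for all finite Coxeter groups. They are examples of \emph{simple transitive} $2$-representations, the categorical analogues of simple modules, see \cite{MMMTZ}.

In type $A$ these categories see geometry. By the uniqueness theorem of \cite{MS}, each of them comes from a parabolic category $\mathcal O$. By the theorem of Brundan \cite{Br} and Stroppel \cite{St}, conjectured by Khovanov, its centre is therefore the cohomology ring of a Springer fibre.

Little of this argument survives in other types. A cell need not be related to any parabolic category $\mathcal O$. Cell modules are reducible, and the centre is larger than the image of the polynomial ring. For $H_3$, $H_4$ and most dihedral groups there are no Springer fibres to compare with. The dual problem, to compute the \emph{trace} of a categorified cell module, was left open by Elias and Lauda in the introduction of \cite{EL}.

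We solve both problems uniformly. Let $\h$ be the reflection representation of $W$, let $R=S(\h)$ with $\h$ in degree $2$, and let $\cA=R\rtimes W$. The two-sided cells divide the irreducible $W$-modules into families, and these are partially ordered, with the trivial module at the bottom. For an irreducible $W$-module $E$ set
\begin{equation}\label{defK}
K(E)=(R\otimes E)\big/\big(\text{constituents $F\geq E$ of positive degree}\big),
\end{equation}
where we divide by the $\cA$-submodule generated by the indicated $W$-submodules. Extend $K$ additively to all $W$-modules. This is Kato's construction from \cite{Ka}, applied to the order on families. For a $2$-representation $\sP$, denote by $[\sP]$ the $W$-module which it categorifies.

\begin{theoremintro}[Trace]\label{I}
Let $\sP$ be a graded simple transitive $2$-representation of Soergel bimodules for a finite Coxeter group, for instance a categorified cell module. Then $\Tr(\sP)\cong K([\sP])$ as graded $\cA$-modules.
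\end{theoremintro}

Let $a$ be the value of Lusztig's $\mathbf a$-function on the two-sided cell attached to $\sP$. Our main result describes the centre $Z(\sP)$.

\begin{theoremintro}[Centre]\label{II}
The algebra underlying $\sP$ is symmetric, and $W$ acts on $Z(\sP)$ by graded algebra automorphisms. There is an isomorphism of $\cA$-modules
\[
Z(\sP)\cong K([\sP])^*
\]
which identifies $Z(\sP)_j$ with the dual of $K([\sP])_{2a-j}$. In particular, the top component of the centre is $Z(\sP)_{2a}\cong[\sP]$.
\end{theoremintro}

Thus, in every type, the graded $\cA$-module $Z(\sP)$ depends only on the isomorphism class of the cell module. Symmetry of the algebra, which we need in order to pass from the trace to the centre, was raised as a question in \cite{MMMTZ}.

The answer can be computed from the character table of $W$. Let $c(E)$ be the scalar by which $\sum_r(1-r)$ acts on $E$, the sum being over all reflections. For a virtual $W$-module $V$, let $V_{<c}$ be the part formed by the constituents $F$ with $c(F)<c$.

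\begin{theoremintro}[Characters]\label{III}
Let $E$ be irreducible and $K_d=K(E)_{2d}$. Then $K_0=E$ and, for $d\geq1$,
\[
[K_d]=\Big(\sum_{p\geq1}(-1)^{p-1}[\Lambda^p\h\otimes K_{d-p}]\Big)_{<c(E)}.
\]
The graded characters of the $K(E)$ are the output of the Lusztig--Shoji algorithm for families, as introduced by Geck and Malle in \cite{GM}.
\end{theoremintro}

Finally we turn to induced cell modules. Let $W'$ be a standard parabolic subgroup, and let $w_0\in W$ and $w_0'\in W'$ be the longest elements. For a left cell $\bL'$ of $W'$, let $\bL$ be the left cell of $W$ containing $w_0w_0'\bL'$. Up to inversion, this is the cell which indexes the projective-injective objects in the type $A$ induced categories of \cite{MS}. Write $\sP^{\bL}$ for the categorified cell module. The following is the analogue of the induction theorem for Springer representations \cite{Lu3}.

\begin{theoremintro}[Induction]\label{IV}
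There is an isomorphism of ungraded $W$-modules $Z(\sP^{\bL})\cong\Ind_{W'}^WZ(\sP^{\bL'})$.
\end{theoremintro}

In type $A$, Theorem~\ref{II} also determines the multiplication and recovers the description by Springer fibres. In general it determines multiplication by $R$, but we do not compute the product of two arbitrary central elements.

The model for Theorem~\ref{I} is the identification of traces of cyclotomic quiver Hecke algebras with local Weyl modules in \cite{SVV,BHLW}. Our proof is of a different kind. It rests on the fact that certain twisted traces of Soergel bimodules are projective $\cA$-modules whose generators are controlled by cells (Theorem~\ref{proj}). These twisted traces are morphism spaces in the horizontal trace, which was computed in type $A$ in \cite{GHW}. For Weyl groups there are related geometric constructions in \cite{Tri,HL}. Our argument is algebraic and uses no classification of $2$-representations.
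\smallskip

\noindent{\bf A structural overview.}
Section~\ref{s2} states the results which we quote. Section~\ref{s3} treats twisted traces. In Section~\ref{s4} we describe the trace of any $2$-representation generated by a cell ideal and deduce Theorem~\ref{I}. Theorems~\ref{II}, \ref{III} and \ref{IV} are proved in Sections~\ref{s5}, \ref{s6} and \ref{s7}. Section~\ref{s8} contains examples.
\smallskip

\noindent{\bf General terminology.}
We work over $\C$ and identify $\h$ with its dual. Graded means $\mathbb Z$-graded, and $\Hom$ denotes the graded space of morphisms of all degrees. Juxtaposition of objects, or of an object and a morphism, denotes the tensor product or the action. Associativity constraints are suppressed.

\section{Soergel bimodules, cells and traces}\label{s2}

In this section we fix notation and collect known facts.

\subsection{Soergel bimodules}
Let $(W,S)$ be a finite Coxeter system and $\sS$ the monoidal category of Soergel bimodules over $R$, with unit $\one=R$. Its indecomposable objects are, up to shift, the $B_w$, $w\in W$. Every object $X$ has a biadjoint $X^\vee$. By \cite{So,EW1}, the $B_w$ categorify the Kazhdan--Lusztig basis, and
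\begin{equation}\label{pos}
\Hom(B_x,B_y)_{<0}=0,\qquad\Hom(B_x,B_y)_0=\delta_{x,y}\C.
\end{equation}
Let $b_w\in\C[W]$ be the image of the Kazhdan--Lusztig basis element under the specialization $v\mapsto1$, $H_s\mapsto-s$. Thus $b_s=1-s$.

\subsection{Cells and families}
Write $x\leq_{\mathsf{LR}}y$ if $B_y$ is a summand of some $XB_xY$. A subset $\bU\subset W$ is an \emph{upper set} if it is closed under going up in this preorder. Then the additive category $\sS_\bU$ generated by the shifts of the $B_w$, $w\in\bU$, is stable under tensoring on both sides. The $b_w$, $w\in\bU$, span an ideal $\C[W]e_\bU$, where $e_\bU$ is a central idempotent.

Each irreducible $W$-module $E$ belongs to a unique two-sided cell $\bJ(E)$, such that $e_\bU E\neq0$ if and only if $\bJ(E)\subset\bU$. The fibres of $E\mapsto\bJ(E)$ are the \emph{families}. We write $F\leq E$ or $F<E$ if the corresponding cells are so related. Put $a(E)=\mathbf a(\bJ(E))$ and $a^*(E)=a(E\otimes\sgn)$. Let $b(E)$ be the least $d$ such that $E$ occurs in $S^d(\h)$. The following facts can be found in \cite[Chapters 14, 15, 20--22]{Lu1} and \cite[Sections 6.5 and 9.4]{GP}.
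\begin{enumerate}[(C1)]
\item If $F<E$, then $a(F)<a(E)$ and $a^*(F)>a^*(E)$. Both functions are constant on families.
\item We have $c(E)=l(w_0)+a(E)-a^*(E)$. So $c$ is integer valued, constant on families, and $F<E$ implies $c(F)<c(E)$.
\item We have $a(E)\leq b(E)$. Each family has exactly one member with equality, called \emph{special}.
\item Let $E'$ be an irreducible module for a standard parabolic subgroup $W'$. All constituents $E$ of $\Ind_{W'}^WE'$ satisfy $a^*(E)\geq a^*(E')$, and at least one satisfies equality. Let $\mathrm j(E')$ be the sum of those with equality, and extend $\mathrm j$ additively. For $\bL'$ and $\bL$ as in Theorem~\ref{IV}, $\mathrm j$ sends the cell module of $\bL'$ to that of $\bL$.
\end{enumerate}
The operation $\mathrm j$ is Lusztig's truncated induction conjugated by the sign character.

\subsection{Categorified cell modules}
By a \emph{$2$-representation} we mean an idempotent complete, additive, graded $\C$-linear category $\sP$ with a graded left action of $\sS$. It is \emph{simple transitive} if it is the category of finitely generated graded projective modules over a non-zero finite dimensional algebra $A$, and has no non-zero proper $\sS$-stable ideal. In this case every object is a summand of some $XP$, for any fixed $P\neq0$. The invariants $R^W_{>0}$ generate a nilpotent stable ideal, so they act by zero. Hence we are in the setting of \cite{KMMZ,MMMTZ}.

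There is a unique maximal two-sided cell $\bJ$ which acts non-trivially on $\sP$, the \emph{apex}. Let $[\sP]$ be the complexified split Grothendieck group with shifts forgotten, on which $b_w$ acts as $B_w$. We use two facts.
\begin{enumerate}[(R1)]
\item For $x\in\bJ$, the functor $B_x$ is given by a direct sum of bimodules $Ae_i\otimes_\C e_jA$, with idempotents $e_i,e_j\in A$. See \cite[Theorem 2]{KMMZ}.
\item The module $[\sP]$ contains the special member of the family of $\bJ$. For cell modules this is classical. In general, $[\sP]$ contains the Perron--Frobenius constituent attached to $\bJ$, see \cite[Subsection 2.7]{KMMZ}, and this is the special module by \cite{KM,Lu2}.
\end{enumerate}
For a left cell $\bL$, the category $\sP^\bL$ is the simple transitive quotient of the $2$-representation generated by the $B_x$, $x\in\bL$, in which these objects remain non-zero. Its apex contains $\bL$, and $[\sP^\bL]$ is the cell module. For Weyl groups it is the category of projective objects in the category $\mathscr C^{\mathbf R}$ of \cite{MS}, where $\mathbf R=\bL^{-1}$, see \cite{MM}.

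\subsection{Traces}
The \emph{trace} of $\sP$ is the graded vector space
\[
\Tr(\sP)=\bigoplus_{P\in\sP}\End(P)\Big/\big([fg]=[gf]\big).
\]
The tensor product makes $\Tr(\sS)$ an algebra and $\Tr(\sP)$ a module over it. We write $[P]$ for $[\mathrm{id}_P]$. If $\sP$ is simple transitive, then $\Tr(\sP)=A/[A,A]$, and the classes $[P]$ span a copy of $[\sP]$ in degree zero. The \emph{centre} $Z(\sP)$ is the endomorphism algebra of the identity functor, that is, the centre of $A$. It is an algebra over $R=\End(\one)$.

\section{Twisted traces}\label{s3}

In this section we attach a projective $\cA$-module to every Soergel bimodule.

\subsection{Definition}
For $T\in\sS$ put
\[
M(T)=\bigoplus_{Y\in\sS}\Hom(YT,Y)\Big/\big([f\circ uT]=[u\circ f]\big),
\]
where $u\colon Y\to Y'$ and $f\colon Y'T\to Y$. Tensoring on the left makes $M(T)$ a graded $\Tr(\sS)$-module. A morphism $h\colon T'\to T$ induces a module map $h^*\colon M(T)\to M(T')$.

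Let $\sP$ be a $2$-representation and $k\colon P\to TP$ a morphism in $\sP$. For $m=[f]$, with $f\colon YT\to Y$, define
\[
m\cdot k=[\,fP\circ Yk\,]\in\Tr(\sP).
\]
By the interchange law, $m\mapsto m\cdot k$ is a well defined map of $\Tr(\sS)$-modules, and
\begin{equation}\label{rules}
m\cdot(k\circ u)=m\cdot(Tu\circ k),\qquad m\cdot(hP\circ k)=h^*m\cdot k
\end{equation}
whenever these expressions make sense.

Take $\sP=\sS$, and let $M'(T)$ be the quotient of $\bigoplus_X\Hom(X,TX)$ by the relations $[k\circ u]=[Tu\circ k]$. This is a right $\Tr(\sS)$-module, and we obtain a map of bimodules $M(T)\otimes M'(T)\to\Tr(\sS)$.

\subsection{A spanning set}
Let $T=B_{s_1}\cdots B_{s_l}$. Let $I$ be the set of all $\bi\in\{0,1\}^l$ with $s_1^{i_1}\cdots s_l^{i_l}=1$. The next lemma extends the argument of \cite{EL}, which is the case $l=0$.

\begin{lemma}\label{span}
The left $R$-module $M(T)$ is spanned by $|W|\,|I|$ homogeneous elements whose degrees add up to zero. The same holds for the right $R$-module $M'(T)$.
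\end{lemma}

\begin{proof}
For $w\in W$ fix a reduced expression, with Bott--Samelson bimodule $Y_w$. We use the double leaves theorem \cite{Li}, \cite[Section 6]{EW2}. It says that morphisms between Bott--Samelson bimodules have an $R$-basis consisting of composites $\ell'\circ\ell$ through the objects $Y_w$. Here $\ell$ is the light leaf of a subexpression with product $w$, and $\ell'$ is a flipped light leaf.

Let $M_w$ be the image of $\Hom(Y_wT,Y_w)$ in $M(T)$. Since $[\ell'\circ\ell]=[\ell\circ\ell'T]$, the $M_w$ span $M(T)$. For the same reason, modulo $\sum_{x<w}M_x$ the module $M_w$ is spanned by light leaves $\ell\colon Y_wT\to Y_w$.

Such a leaf belongs to a subexpression $(\bi',\bi)$ of the concatenated word. Light leaves are built from left to right, so $\ell=f\circ uT$ with $u\colon Y_w\to Y_x$, where $x$ is the product of $\bi'$. If $x<w$, then $[\ell]=[u\circ f]\in M_x$. Otherwise $\bi'=(1,\dots,1)$ and $\bi\in I$.

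By induction on $w$ we obtain a spanning set indexed by $W\times I$. Put $u_j=s_1^{i_1}\cdots s_{j-1}^{i_{j-1}}$. The element indexed by $(w,\bi)$ has degree
\[
\sum_{j\,:\,i_j=0}\big(l(wu_js_j)-l(wu_j)\big).
\]
This changes sign under $w\mapsto w_0w$, which proves the first claim. Taking adjoints identifies $M'(T)$ with $M(T^\vee)$, and the second claim follows.
\end{proof}

\subsection{Localization}
Let $Q$ be the fraction field of $R$. For $X\in\sS$ we have $Q\otimes_RX=\bigoplus_wX_{(w)}$, where $\xi r=w(r)\xi$ for $\xi\in X_{(w)}$ and $r\in R$. The formula
\[
[g]\longmapsto\sum_{w\in W}\sgn(w)\tr_Q(g|X_{(w)})\,w,\qquad g\in\End(X),
\]
defines an algebra map $\Tr(\sS)\to Q\rtimes W$. It is the identity on $R$ and sends $[B_w]$ to $b_w$. By the proof of Lemma~\ref{span} for $T=\one$, the classes $[Y_w]$ span $\Tr(\sS)$ over $R$. Their images form an $R$-basis of $\cA$. This gives the isomorphism $\Tr(\sS)\cong\cA$ of \cite{EL}, by which we identify the two algebras.

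Let $\cA_\bU$ be the image of $\Tr(\sS_\bU)$ in $\cA$. It is a graded two-sided ideal. By \eqref{pos}, its degree zero part is $\C[W]e_\bU$.

\subsection{Projectivity}

\begin{theorem}\label{proj}
Let $\bU$ be an upper set and $T\in\sS_\bU$. Then $M(T)$ is a direct summand of a finite direct sum of shifted copies of $\cA e_\bU$.
\end{theorem}

\begin{proof}
We first show that for every $T\in\sS$ there are finitely many $m_j\in M(T)$ and $k_j\in M'(T)$ such that
\begin{equation}\label{dual}
m=\frac1{|W|}\sum_j(m\cdot k_j)\,m_j\qquad\text{for all }m\in M(T).
\end{equation}
By \eqref{rules}, this property passes to shifts, sums and summands. So let $T$ be as in Lemma~\ref{span}. Let $\beta(m,k)\in R$ be the coefficient of $1\in W$ in $m\cdot k$. This form is $R$-bilinear.

We claim that $\beta$ has rank at least $|W|\,|I|$. For $f\colon YT\to Y$ and $k\colon X\to TX$, the value $\beta([f],[k])$ is the trace of $fX\circ Yk$ on $(YX)_{(1)}$. This makes sense for morphisms of localized bimodules. Each of these becomes a morphism in $\sS$ after multiplication by a non-zero element of $R^W$, so we may use them to bound the rank.

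The space $T_{(1)}$ has dimension $|I|$. Choose a basis $t_i$, with dual basis $t_i^*$. For $Y=Y_w$, the space $Y_{(w)}$ is a line. Let $f_{w,i}$ be $\mathrm{id}\otimes t_i^*$ on $Y_{(w)}T_{(1)}$ and zero on the other components. For $X=Y_{w^{-1}}$, let $k_{w,i}$ be $\xi\mapsto t_i\otimes\xi$ on the line $X_{(w^{-1})}$ and zero on the other components. Then $\beta(f_{w,i},k_{w',i'})=\delta_{w,w'}\delta_{i,i'}$, which proves the claim.

Hence the Gram matrix of $\beta$ on the two spanning sets of Lemma~\ref{span} has non-zero determinant. The determinant is homogeneous, and its degree is the sum of all the degrees, which is zero. So it is a unit, the spanning sets are bases, and $\beta$ is perfect.

Let $m_j$ and $k_j$ be dual bases, and write $m\cdot k_j=\sum_wr_{j,w}w$ with $r_{j,w}\in R$. Expanding $w^{-1}m$ in the basis $m_j$ and applying $w$ gives $m=\sum_jr_{j,w}\,w\,m_j$. Averaging over $w$ gives \eqref{dual}.

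By \eqref{dual}, the graded module $M(T)$ is finitely generated and projective. Now let $T\in\sS_\bU$. The endomorphism defining $m\cdot k$ factors through $YTX\in\sS_\bU$, so $m\cdot k\in\cA_\bU$. Thus $M(T)=\cA_\bU M(T)$. Since $\cA_\bU\subset\C[W]e_\bU+\cA_{>0}$, the idempotent $e_\bU$ acts as the identity on $M(T)/\cA_{>0}M(T)$. The graded Nakayama lemma completes the proof.
\end{proof}

\section{The trace of a categorified cell module}\label{s4}

We now use Theorem~\ref{proj} to recover a trace from its truncation by $e_\bU$.

\subsection{$2$-representations generated by a cell ideal}

\begin{theorem}\label{general}
Let $\bU$ be an upper set and $e=e_\bU$. Let $\sP$ be a $2$-representation in which every object is a summand of some $XP'$ with $X\in\sS_\bU$ and $P'\in\sP$. Then the action map
\[
\gamma\colon\ N:=\cA e\otimes_{e\cA e}e\Tr(\sP)\longrightarrow\Tr(\sP)
\]
is an isomorphism.
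\end{theorem}

\begin{proof}
The map $\gamma$ restricts to a bijection $eN\to e\Tr(\sP)$. So, by Theorem~\ref{proj}, for $T\in\sS_\bU$ every $\cA$-linear map $M(T)\to\Tr(\sP)$ has a unique $\cA$-linear lift to $N$. For $k\colon P\to TP$, denote the lift of $m\mapsto m\cdot k$ by $m\mapsto m*k$. By uniqueness, $*$ is linear in $k$ and satisfies both rules \eqref{rules}. We use it to construct an inverse $\sigma$ of $\gamma$.

\emph{Definition of $\sigma$.}
For each $P\in\sP$ there are $T\in\sS_\bU$, $\pi\colon T\to\one$ and $\iota\colon P\to TP$ with $\pi P\circ\iota=\mathrm{id}_P$. Indeed, for $P=XP'$ the counit $XX^\vee\to\one$ has this property by the triangle identity, and the property passes to summands. Let $[\pi]\in M(T)$ be the class of $\pi$, with $Y=\one$. For $f\in\End(P)$ set
\[
\sigma(f)=[\pi]*(\iota\circ f).
\]
Then $\gamma\sigma(f)=[f]$.

We claim that for all $T'\in\sS_\bU$, $\pi'\colon T'\to\one$ and $k\colon P\to T'P$ we have
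\begin{equation}\label{indep}
\sigma(\pi'P\circ k)=[\pi']*k.
\end{equation}
Put $f=\pi'P\circ k$ and $k'=Tk\circ\iota\colon P\to TT'P$. Then $\pi T'P\circ k'=k$ and $T\pi'P\circ k'=Tf\circ\iota$. Since $\pi'\circ\pi T'=\pi\circ T\pi'$, the rules \eqref{rules} give
\[
[\pi']*k=[\pi'\circ\pi T']*k'=[\pi\circ T\pi']*k'=[\pi]*(Tf\circ\iota)=\sigma(f).
\]
This proves \eqref{indep}. In particular, $\sigma$ does not depend on the choices.

\emph{The map $\sigma$ factors through $\Tr(\sP)$.}
Let $u\colon P\to P'$ and $u'\colon P'\to P$. Apply \eqref{indep} to the object $P'$ and the morphism $k=Tu\circ\iota\circ u'$. This gives
\[
\sigma(uu')=[\pi]*(Tu\circ\iota\circ u')=[\pi]*(\iota\circ u'u)=\sigma(u'u).
\]

\emph{The map $\sigma$ is $\cA$-linear.}
Every class in $\Tr(\sP)$ has the form $m\cdot k$, so it suffices to show that $\sigma(m\cdot k)=m*k$. Let $m=[f]$ with $f\colon YT\to Y$, and let $k\colon P\to TP$. Let $\eta\colon\one\to Y^\vee Y$ and $\varepsilon\colon YY^\vee\to\one$ be the adjunction morphisms. Put
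\[
T'=YTY^\vee,\qquad\pi'=\varepsilon\circ fY^\vee,\qquad k'=YT\eta P\circ Yk\colon\ YP\to T'YP.
\]
There is an $\cA$-linear map $\rho\colon M(T')\to M(T)$ which sends the class of $\psi\colon XT'\to X$ to the class of $\psi Y\circ XYT\eta\colon XYT\to XY$. By definition, $\rho(m')\cdot k=m'\cdot k'$ for all $m'\in M(T')$. By uniqueness of lifts, $\rho(m')*k=m'*k'$. The triangle identity gives $\rho([\pi'])=m$. Hence, by \eqref{indep},
\[
\sigma(m\cdot k)=\sigma([\pi']\cdot k')=[\pi']*k'=m*k.
\]

Finally, $\gamma\sigma=\mathrm{id}$ implies that the $\cA$-linear map $\sigma\gamma$ is the identity on $eN$. As $eN$ generates $N$, we have $\sigma\gamma=\mathrm{id}$.
\end{proof}

\subsection{Consequences for the skew group algebra}
For irreducible $E$, let $\widetilde K(E)$ be the quotient of $R\otimes E$ by the submodule generated by all constituents $F>E$. It maps onto $K(E)$. The module $K(E)$ is finite dimensional, since $R^W_{>0}$ annihilates it.

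\begin{corollary}\label{order}
All constituents $F$ of $\widetilde K(E)$ satisfy $F\leq E$. All constituents $F$ of $K(E)$ in positive degree satisfy $F<E$.
\end{corollary}

\begin{proof}
Each $X\in\sS$ is a summand of $XX^\vee X$, so Theorem~\ref{general} applies to $\sP=\sS_\bU$. It gives $\cA_\bU=\cA e_\bU\cA$. A tensor product of objects of $\sS_{\bU'}$ and $\sS_\bU$ lies in $\sS_{\bU\cap\bU'}$. Therefore
\[
e_{\bU'}\cA e_\bU\subset\cA e_{\bU\cap\bU'}\cA.
\]
Take for $\bU$ the union of the cells $\geq\bJ(E)$, and for $\bU'$ the union of the cells $\not\leq\bJ(E)$. The right hand side annihilates $\widetilde K(E)$, and $\widetilde K(E)=\cA e_\bU\widetilde K(E)$. So $e_{\bU'}\widetilde K(E)=0$, which is the first claim. The second follows from it and \eqref{defK}.
\end{proof}

\subsection{Proof of Theorem~\ref{I}}
Let $\bJ$ be the apex of $\sP$, let $\bU$ be the union of the cells $\geq\bJ$, and put $e=e_\bU$. Some object $B_xP$ with $x\in\bJ$ is non-zero, so Theorem~\ref{general} applies by transitivity.

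The functor given by $Ae_i\otimes e_jA$ sends the class of $f\in\End(P)$ to $\tr(f|e_jP)\,[Ae_i]$. By (R1), the elements $b_x$ with $x\in\bJ$ therefore map $\Tr(\sP)$ into $[\sP]$. Those with $x\in\bU\setminus\bJ$ act by zero. Hence $V=e\Tr(\sP)$ is contained in $[\sP]$, and its constituents belong to the family of $\bJ$.

In particular $V$ is concentrated in degree zero, so $e\cA_{>0}e$ annihilates it. Theorem~\ref{general} now gives
\[
\Tr(\sP)\cong\cA e\otimes_{e\cA e}V=(R\otimes V)/\cA e(R_{>0}\otimes V)=K(V).
\]
The degree zero part of $K(V)$ is $V$, and it contains $[\sP]$. So $V=[\sP]$.\qed

\section{The centre}\label{s5}

In this section $\sP$ is simple transitive with apex $\bJ$, and $a=\mathbf a(\bJ)$. We construct a symmetrizing form and deduce Theorem~\ref{II}.

\subsection{An invariant trace form}

\begin{lemma}\label{tau}
There is a non-zero $W$-invariant functional $\tau$ on $\Tr(\sP)$ which is supported in degree $2a$.
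\end{lemma}

\begin{proof}
Let $E$ be the special module of $\bJ$. By (C3) we can embed $E$ in $S^a(\h)$. Let $R$ act on $S(\h)$ by differentiation, and let $D$ be the $\cA$-submodule generated by $E$. Place $D\cap S^{a-d}(\h)$ in degree $2d$.

A constituent $F$ of $D$ in positive degree has $a(F)\leq b(F)<a$, so $F\not\geq E$. Hence $D$ is a quotient of $K(E)$. By (R2) and Theorem~\ref{I}, it is a quotient of $\Tr(\sP)$. Since $D$ contains the constants, we can take for $\tau$ the constant term.
\end{proof}

\begin{proposition}\label{symm}
The pairing $\Hom(P',P)\times\Hom(P,P')\to\C$ given by $(g,f)\mapsto\tau(gf)$ is non-degenerate for all $P,P'\in\sP$.
\end{proposition}

\begin{proof}
The morphisms $f$ with $\tau(gf)=0$ for all $g$ form a proper ideal. It suffices to show that this ideal is stable under each $B_s$, $s\in S$, for then it is $\sS$-stable and hence zero.

Write $B=B_s$, which is $R\otimes_{R^s}R$ up to shift. It is a Frobenius algebra in $\sS$, with structure maps $\mu,\Delta,\eta,\varepsilon$. Let $\lambda$ and $\rho$ be left and right multiplication by $\alpha_s/2$ on $B$. Then
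\begin{equation}\label{BB}
\eta\varepsilon=\lambda+\rho,\qquad(\Delta,\ B\lambda\circ\Delta)\colon B\oplus B\xrightarrow{\ \sim\ }BB.
\end{equation}
For $u\colon P'\to BP$ put $\phi(u)=\mu P\circ Bu\colon BP'\to BP$. By adjunction, each $g\colon BP'\to BP$ equals $(\varepsilon\mu)BP\circ B\tilde g$ for some $\tilde g\colon P'\to BBP$. Decompose $\tilde g$ according to \eqref{BB}, and use $(\varepsilon\mu)B\circ B\Delta=\mu$. This gives
\[
g=\phi(u)+\lambda P\circ\phi(u')\qquad\text{for some }u,u'\colon P'\to BP.
\]

Assume for the moment that $P'=P$. The Frobenius relation gives $B\phi(u)\circ\Delta P=\Delta P\circ\phi(u)$. Moreover $B\phi(u)$ commutes with $B\lambda P$, because $R$ acts centrally on $\sP$. By \eqref{BB}, the endomorphism $B\phi(u)$ is conjugate to $\phi(u)\oplus\phi(u)$. Thus $(1-s)[\phi(u)]=2[\phi(u)]$, and so $\tau(\phi(u))=0$.

Next, $\rho P\circ\phi(u')=\phi(\rho P\circ u')$ and $\phi(u')\circ\eta P=u'$. Using \eqref{BB} again,
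\[
\tau\big(\lambda P\circ\phi(u')\big)=\tau\big((\eta\varepsilon)P\circ\phi(u')\big)=\tau(\varepsilon P\circ u').
\]

Now let $P'$ be arbitrary and $f\colon P\to P'$. Since $\phi(u)\circ Bf=\phi(uf)$, we obtain $\tau(g\circ Bf)=\tau(\varepsilon P\circ u'\circ f)$. This vanishes if $f$ lies in our ideal.
\end{proof}

\subsection{Proof of Theorem~\ref{II}}
By Proposition~\ref{symm}, $\tau$ is a symmetrizing form on $A$. Hence $z\mapsto\tau(z\,\cdot\,)$ is an $R$-linear bijection $Z(\sP)\to\Tr(\sP)^*$. It identifies $Z(\sP)_j$ with the dual of $\Tr(\sP)_{2a-j}$. Transport the $W$-action along this bijection. In view of Theorem~\ref{I}, it remains to show that each $s\in S$ acts by an algebra automorphism.

The complex $\Theta=(B_s\to\one)$, with $B_s$ in homological degree zero, is invertible up to homotopy by \cite{Ro}. So it acts by an autoequivalence on the bounded homotopy category of $\sP$. An element $z\in Z(\sP)$ acts termwise on complexes. Define $z'\in Z(\sP)$ by requiring that $\Theta(z'_P)$ be homotopic to $z_{\Theta P}$. The map $z\mapsto z'$ is an algebra homomorphism.

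A chain endomorphism $g$ has a class $\sum_i(-1)^i[g_i]\in\Tr(\sP)$, which depends only on its homotopy class. For $f\in\End(P)$, the class of $\Theta f$ is $(1-s)[f]-[f]=-s[f]$. Since $\Theta(z'_Pf)$ is homotopic to $z_{\Theta P}\circ\Theta f$, we get $s[z'f]=z\cdot(s[f])$. Applying $\tau$ gives $\tau(z'f)=\tau(z\cdot s[f])$. This says that $z'=s(z)$.\qed

\section{Graded characters}\label{s6}

We compute the characters of $K(E)$ from their Koszul homology. Vanishing statements of this kind were proved by Kato \cite{Ka} for the order coming from the Springer correspondence. Here we use Dunkl operators and the associated Koszul complex, see \cite{DO,ES}.

\subsection{Koszul homology}

\begin{proposition}\label{tor}
Let $E$ be irreducible and $p\geq1$. The constituents $F$ of $\Tor_p^R(\C,K(E))$ satisfy $c(F)\geq c(E)$. Those of $\Tor_p^R(\C,\widetilde K(E))$ satisfy $c(F)>c(E)$.
\end{proposition}

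\begin{proof}
In this proof degree means polynomial degree. Fix a bound $d_0$; we work in total degrees at most $d_0$. Choose a real number $t$ with $0<|t|d_0<1$, negative in the case of $K(E)$ and positive in the case of $\widetilde K(E)$. Put
\[
\kappa(F,m)=tm+c(E)-c(F).
\]
For $1\leq m\leq d_0$ this number is non-zero. It is negative exactly when $F$ satisfies the asserted inequality.

Let $V=R\otimes E$. Let $N\subset V$ be the submodule generated by the positive degree constituents which satisfy this inequality. By Corollary~\ref{order} and (C2), $V/N$ is the module in question.

\emph{The Dunkl--Koszul complex.}
Let $x_i$ be an orthonormal basis of the real reflection representation. Normalize the positive roots by $(\alpha,\alpha)=2$, and put $\alpha_i=(\alpha,x_i)$. The Dunkl operators
\[
y_i(f\otimes u)=t\,\partial_if\otimes u-\sum_{\alpha>0}\alpha_i\,\frac{f-r_\alpha f}{\alpha}\otimes r_\alpha u
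\]
on $V$ commute, and $[y_i,x_j]=t\delta_{ij}-\sum_\alpha\alpha_i\alpha_jr_\alpha$. An invariant scalar product on $E$ extends to a $W$-invariant Hermitian form on $V$ for which $y_i$ is adjoint to $x_i$. Different degrees are orthogonal.

On $V\otimes\Lambda\h$ consider the mutually adjoint differentials $\partial=\sum x_i\otimes\iota_i$ and $\delta=\sum y_i\otimes\epsilon_i$, where $\iota$ is contraction and $\epsilon$ is exterior multiplication. On $\Lambda\h$ we have $\epsilon_\alpha\iota_\alpha=1-r_\alpha$. Hence, on $V_d\otimes\Lambda^p\h$,
\[
\partial\delta+\delta\partial=\sum_ix_iy_i+tp-\sum_\alpha r_\alpha\otimes(1-r_\alpha).
\]
On $V_d$ we have $\sum_ix_iy_i=td+c(E)-\sum_\alpha(1-r_\alpha)$. Thus $\partial\delta+\delta\partial$ acts on the $F$-isotypic part of total degree $m$ by $\kappa(F,m)$. We denote this operator by $\kappa$.

\emph{A positive definite model of $V/N$.}
A vector of positive degree which is killed by all $y_i$ is killed by $\kappa$, and so is zero. By induction on the degree, the form on $V$ is non-degenerate. Let $U=N^\perp$. It is stable under $W$ and the $y_i$. The isotypic components with $\kappa<0$ lie in $N$, so $\kappa>0$ on $U_d$ for $d\geq1$. For homogeneous isotypic $u\in U$ we have
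\[
\kappa\,\langle u,u\rangle=\sum_i\langle y_iu,y_iu\rangle.
\]
By induction the form is positive definite on $U$. Hence $V=U\oplus N$.

Let $\mathrm p$ and $\mathrm q$ be the projections onto $U$ and $N$. Then $U\otimes\Lambda\h$, with differential $\bar\partial=\mathrm p\partial$, is the Koszul complex of $V/N$, and $\delta$ is the adjoint of $\bar\partial$. Its homology is the kernel of $\square=\bar\partial\delta+\delta\bar\partial$. For $\xi\in U\otimes\Lambda\h$ we have
\begin{equation}\label{bochner}
\langle\kappa\xi,\xi\rangle=\langle\square\xi,\xi\rangle+\langle\mathrm q\partial\xi,\mathrm q\partial\xi\rangle.
\end{equation}

\emph{The inequality $\square\geq\kappa$.}
We prove this on $U_d\otimes\Lambda^p\h$ by induction on $d$. For $p=0$ it is an equality. For $p=1$ it says, by \eqref{bochner}, that the form is negative semidefinite on $\mathrm q(\h U_d)$. Since $\mathrm q\partial\xi$ always lies in $\mathrm q(\h U_d)\otimes\Lambda^{p-1}\h$, the case $p=1$ implies all cases $p\geq1$.

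Consider the orthogonal Hodge decomposition
\[
U_d\otimes\h=\delta(U_{d+1})\oplus\bar\partial(U_{d-1}\otimes\Lambda^2\h)\oplus\ker\square.
\]
The self-adjoint operator $\square-\kappa$ commutes with $\delta$ and $\bar\partial$. It therefore vanishes on the first summand. By induction, it has non-negative eigenvalues on the second. The third summand is a graded piece of $\Tor_1^R(\C,V/N)=N/\h N$, so $\kappa<0$ there by the definition of $N$. This proves the inequality.

Consequently $\kappa\leq0$ on $\ker\square$. In positive total degree this means $\kappa<0$. As $d_0$ was arbitrary, the proposition follows.
\end{proof}

\subsection{Proof of Theorem~\ref{III}}
For $d\geq1$, the Euler characteristic $\sum_{p\geq0}(-1)^p[\Lambda^p\h\otimes K_{d-p}]$ has no constituent with $c(F)<c(E)$, by Proposition~\ref{tor}. The module $K_d$ has only such constituents, by Corollary~\ref{order}. This gives the recursion.

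To make the second statement precise, let $q$ record the polynomial degree. Let $\Omega_{E,F}$, $\mathsf K_{E,F}$ and $\widetilde{\mathsf K}_{E,F}$ be the graded multiplicities of $F$ in $R\otimes E$, $K(E)$ and $\widetilde K(E)$. The matrix $\Omega$ is symmetric, with entries
\[
\Omega_{E,F}=\frac1{|W|}\sum_{w\in W}\frac{\tr(w|E)\tr(w|F)}{\det(1-qw|\h)}.
\]
We claim that there is a matrix $\mathsf L$, block diagonal with respect to families, such that
\begin{equation}\label{LS}
\Omega=\mathsf K^{t}\,\mathsf L\,\mathsf K,\qquad\widetilde{\mathsf K}=\mathsf L\,\mathsf K.
\end{equation}
The matrix $\mathsf K$ is unitriangular for the order on families, so the first equation determines it. Up to normalization and the substitution $q\mapsto q^{-1}$, this is the equation defining the algorithm of \cite{GM}.

Arrange the irreducible modules in blocks by increasing $c$. Taking Euler characteristics of minimal free resolutions gives $\mathsf K=\mathsf U\Omega$ and $\widetilde{\mathsf K}=\widetilde{\mathsf U}\Omega$. By Proposition~\ref{tor}, $\mathsf U$ and $\widetilde{\mathsf U}$ are block upper triangular. The matrices $\mathsf K$ and $\widetilde{\mathsf K}$ are block lower triangular. The diagonal blocks of $\mathsf K$ and $\widetilde{\mathsf U}$ are identity matrices. Hence
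\[
\widetilde{\mathsf K}\,\Omega^{-1}\mathsf K^t=\widetilde{\mathsf U}\,\mathsf K^t=\widetilde{\mathsf K}\,\mathsf U^t
\]
is both block upper unitriangular and block lower triangular. So it is the identity, and $\Omega=\mathsf K^t\widetilde{\mathsf K}$.

The matrix $\mathsf L=\widetilde{\mathsf K}\mathsf K^{-1}$ is then symmetric and block lower triangular. Thus it is block diagonal, with the same diagonal blocks as $\widetilde{\mathsf K}$. If $\mathsf L_{E,F}\neq0$, then $F\leq E$ and $c(F)=c(E)$, so $E$ and $F$ lie in one family. This proves \eqref{LS}.\qed

\section{Induced cells}\label{s7}

By Theorem~\ref{II} and (C4), Theorem~\ref{IV} follows from the next statement. We write $K'$ for the construction \eqref{defK} applied to $W'$.

\begin{theorem}
For every irreducible $W'$-module $E'$ there is an isomorphism of ungraded $W$-modules $K(\mathrm j(E'))\cong\Ind_{W'}^WK'(E')$.
\end{theorem}

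\begin{proof}
Put $n=a^*(E')$. Let $\bar\cA$ be the quotient of $\cA$ by the ideal generated by the central idempotents of all $E$ with $a^*(E)<n$. Let $e$ be the sum of the central idempotents of all $E$ with $a^*(E)=n$, and put $\mathcal Z=e\bar\cA e$. By (C1) and Corollary~\ref{order},
\[
\bar\cA e=\bigoplus_{a^*(E)=n}\widetilde K(E)\otimes E^*,\qquad
\bar\cA e/\bar\cA e\mathcal Z_{>0}=\bigoplus_{a^*(E)=n}K(E)\otimes E^*.
\]
So the graded projective cover of the right $\mathcal Z$-module $\Hom_W(F,\bar\cA e)$ contains $\Hom_W(G,\mathcal Z)$ with graded multiplicity $\mathsf K_{G,F}$. The equation $\widetilde{\mathsf K}=\mathsf L\mathsf K$ says that the module and its cover have the same Hilbert series. Hence they are equal. It follows that
\begin{equation}\label{flat}
\bar\cA e\otimes_{\mathcal Z}V\cong K(V)\quad\text{as $W$-modules}
\end{equation}
for every finite dimensional $\mathcal Z$-module $V$, graded or not.

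Regard $K'(E')$ as a module over $R\rtimes W'$, with $\h^{W'}$ acting by zero. Choose $v\in\h$ with stabilizer $W'$, and let $K'_v$ be the translate of this module which is supported at $v$. It has a presentation by modules $R\otimes F'$ with $a^*(F')\leq n$. Put $M=\cA\otimes_{R\rtimes W'}K'_v$. As a $W$-module, $M$ is $\Ind_{W'}^WK'(E')$. By (C4) and Corollary~\ref{order}, it is an $\bar\cA$-module with $eM\cong\mathrm j(E')$.

Let $L$ be a finite dimensional $\bar\cA$-module with $eL=0$, and let $L_v$ be its generalized eigenspace at $v$. Then $\Ind_{W'}^WL_v$ embeds in $L$. By (C4), all constituents $F'$ of $L_v$ satisfy $a^*(F')>n$. The presentation of $K'_v$ therefore gives
\[
\Ext^i_\cA(M,L)=\Ext^i_{R\rtimes W'}(K'_v,L_v)=0\qquad(i=0,1).
\]

The kernel and cokernel of $\bar\cA e\otimes_{\mathcal Z}eM\to M$ are modules $L$ of this kind. The case $i=0$ shows that the map is surjective, and the case $i=1$ shows that it splits. Its source is generated by its $e$-part, so the kernel is zero. Now \eqref{flat} completes the proof.
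\end{proof}

\section{Examples}\label{s8}

\subsection{Type $A$}
Here cell modules are irreducible and the order on families is the closure order on nilpotent orbits, reversed. By \cite{Ka}, $K(E)^*$ is the cohomology of the Springer fibre with top cohomology $E$. This is a cyclic $R$-module, so Theorem~\ref{II} gives an isomorphism of algebras. We recover the description of the centre obtained in \cite{MS} from \cite{Br,St}.

In any type, if $[\sP]$ is reducible, then $Z(\sP)$ is a decomposable $R$-module. In this case $R\to Z(\sP)$ is not surjective.

\subsection{The cell of simple reflections}
Let $W$ be irreducible and let the apex contain $S$. The only smaller family consists of the trivial module. So $K(\h)=\h\oplus\C$, and $K(E)=E$ for the other members of the family. Thus $Z(\sP)=\C\oplus[\sP]$, in degrees $0$ and $2$. This is the familiar centre of a zigzag algebra.

\subsection{$H_3$-example}
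Write $\phi_{d,b}$ for the irreducible module of dimension $d$ with $b$-invariant $b$. In type $H_3$, each cell module is the sum of the members of its family. For the family with $a=3$, Theorem~\ref{III} gives
\[
K(\phi_{4,3})=\phi_{4,3}+q\,\phi_{5,2}+q^2\phi_{3,1}+q^3\phi_{1,0},\qquad
K(\phi_{4,4})=\phi_{4,4}+q\,\phi_{3,3}.
\]
The Hilbert series of the centres, for all cells other than $\{1\}$ and $\{w_0\}$, are as follows.
\[
\begin{array}{|c|c|l|}
\hline
a&\text{cell module}&\sum_d\dim Z(\sP^\bL)_{2d}\,q^d\\
\hline\hline
1&\phi_{3,1}+\phi_{3,3}&1+6q\\
2&\phi_{5,2}&1+6q+5q^2\\
3&\phi_{4,3}+\phi_{4,4}&1+3q+8q^2+8q^3\\
5&\phi_{5,5}&1+3q+5q^2+7q^3+9q^4+5q^5\\
6&\phi_{3,6}+\phi_{3,8}&1+3q+5q^2+10q^3+18q^4+17q^5+6q^6\\
\hline
\end{array}
\]
The last four centres have dimensions $12$, $20$, $30$ and $60$. These are the indices of the parabolic subgroups of types $I_2(5)$, $A_2$, $A_1\times A_1$ and $A_1$, in agreement with Theorem~\ref{IV}.

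\end{document}
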